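\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Swan}{\mathrm{Swan}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\height}{ht}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\FFq}{\overline{\mathbb F}_q}
\newcommand{\QQ}{\overline{\mathbb Q}_\ell}
\newcommand{\Z}{\mathbb Z}
\newcommand{\AAA}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\R}{\mathrm R}
\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\Aif}{\mathrm{Ai}_f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}

\title{Symmetric power $L$-functions of the generalized Airy family: a short proof}
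\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Haessig and Rojas-Le\'on on the degree, polynomiality, trivial factor and functional equation of the $L$-function of $\Sym^k\Aif$, where $f$ has degree $d$ in characteristic $p>d$. It uses neither the local Fourier transform nor the determination of the monodromy group. Their hypothesis $p>2d-1$ is weakened to $p\neq 2d-1$.
\end{abstract}

\section{Introduction}

The subject of this note is the $L$-function of the $k$-th symmetric power of the family of exponential sums $\sum_x\psi(f(x)+tx)$. The cubic family was treated $p$-adically by Haessig \cite{H}, and the analogous problem for Kloosterman sums was treated $\ell$-adically by Fu and Wan \cite{FW}. For general $f$, the degree and the factor at infinity were found by Haessig and Rojas-Le\'on \cite{HR}. The same symmetric powers have since been studied from the Hodge-theoretic and motivic side \cite{SY} \cite{Qin} \cite{Ch}. Our purpose is to prove the main results of \cite{HR} directly from the basic theorems of \'etale cohomology. We first fix notation.

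Let $\Fq$ be a finite field of characteristic $p$, let $\psi$ be a nontrivial additive character of $\Fq$, and let $f=\sum_{i=0}^d c_ix^i\in\Fq[x]$ have degree $d\geq2$. \emph{Throughout, $p>d$ and $n:=d-1$.} For a closed point $t$ of $\AAA^1$, the $L$-function of the sums $\sum_x\psi(f(x)+tx)$ over the extensions of $\Fq(t)$ has $n$ reciprocal roots $\pi_1(t),\dots,\pi_n(t)$. They are the Frobenius eigenvalues of a lisse sheaf $\Aif$, and we put
\[
M_k(f,T):=L(\AAA^1,\Sym^k\Aif,T)=\prod_{t\in|\AAA^1|}\ \prod_{a_1+\dots+a_n=k}\bigl(1-\pi_1(t)^{a_1}\cdots\pi_n(t)^{a_n}T^{\deg t}\bigr)^{-1}.
\]
This is a rational function. Its degree is the number of zeros minus the number of poles.

The results are expressed through the critical values of $f(x)+tx$ for large $t=u^n$. Choose $\beta\in\FFq$ with $dc_d\beta^n=-1$. By Hensel's lemma there is a unique $v=\beta u+O(1)$ in $\Fq(\beta)((1/u))$ with $f'(v)+u^n=0$. Define $g(u)=\sum_{j=0}^d b_ju^j$ by
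\[
f(v)+u^nv=g(u)+O(u^{-1}),
\]
and note that $b_d=n\beta/d\neq0$. Let $J:=\{j\geq1: b_j\neq0\}$ and $J_{\geq j}:=\{i\in J:i\geq j\}$. Fix a primitive $n$-th root of unity $\zeta\in\FFq$, and for $K\subset\Z$ set
\[
S(k,K):=\Bigl\{(a_0,\dots,a_{n-1})\in\Z_{\geq0}^n:\ \sum_i a_i=k,\ \ \sum_i a_i\zeta^{ij}=0\text{ for all }j\in K\Bigr\}.
\]

\begin{thm}\label{T:degree}
For every $k\geq0$,
\[
\deg M_k(f,T)=\frac1{d-1}\left[\binom{k+d-2}{d-2}-\sum_{j=1}^d\#S(k,J_{\geq j})\right].
\]
\end{thm}

This is equivalent to \cite[Corollary 3.4]{HR}, as we check in Corollary \ref{C:series}. For $f=x^d$ it is \cite[Theorem 1.1]{HR}. The second theorem involves a condition that can always be met by a finite extension of the base field:
\begin{equation}\label{star}
\Fq\text{ contains all the $2n$-th roots of }-dc_d. \tag{$*$}
\end{equation}
It also involves the quadratic Gauss sum
\[
\gamma:=-\sum_{x\in\Fq}\psi\Bigl(\tbinom d2c_dx^2\Bigr),\qquad \gamma^2=\pm q,
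\]
which is written $\rho(d(d-1)c_d/2)\,g(\psi,\rho)$ in \cite{HR}.

\begin{thm}\label{T:main}
Let $k\geq1$ and $d\geq3$. Suppose that $p\neq2d-1$ or, more generally, that $\Aif$ has infinite geometric monodromy. Then $M_k(f,T)=Q_k(f,T)P_k(f,T)$, where $Q_k$ is a polynomial whose reciprocal roots have weight $k$, and $P_k$ is a polynomial satisfying
\[
P_k(f,T)=c\,T^{\deg P_k}\,\overline{P_k}\bigl(f,1/(q^{k+1}T)\bigr),\qquad |c|=q^{(k+1)\deg(P_k)/2}.
\]
If \eqref{star} holds, then
\[
Q_k(f,T)=\bigl(1-\psi(kb_0)\gamma^kT\bigr)^{\mu_k},
\]
where $\mu_k$ is the number of orbits of the cyclic shift on $S(k,J)$ whose length $r$ makes the integer $d\cdot rk/n$ even.
\end{thm}

The bar denotes complex conjugation of the coefficients. For $p>2d-1$ this is \cite[Theorem 1.2 and Corollary 4.3]{HR}. The conditions $k\geq1$ and $d\geq3$ are implicit there; see Section \ref{S:examples}.

The proof in \cite{HR} rests on two substantial results. The first is the description of $\Aif$ at infinity. It comes from Laumon's stationary phase principle \cite{La} together with the computation of the local Fourier transform by Fu \cite{Fu} and Abbes and Saito \cite{AS}. We replace it by one substitution. After rescaling around a critical point, $f(x)+tx-g(u)$ becomes a \emph{polynomial} on the affine plane whose fibre over $t=\infty$ is quadratic. Artin's vanishing theorem then embeds the Gauss sum of that fibre in the local monodromy. The rescaling is an explicit form of the blow-up in \cite{AS}, and both \cite{AS} and \cite{Fu} also begin by finding a single direct factor. What we gain by working on the affine plane is that no vanishing cycles have to be computed.

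The second result is Katz's determination of the monodromy group for $p>2d-1$ \cite{KaMG}, extended by \v Such \cite{Su}. Katz excludes finite groups by a theorem of Feit and Thompson \cite{FT}. We need only one endomorphism of rank one in the Lie algebra of this group. Stickelberger's theorem shows that the Lie algebra is nonzero. Here we use Ax's expansion \cite{Ax} to carry over to every $f$ the test that Rojas-Le\'on \cite{RL} applies to $x^d$ for $p>2d-1$. The endomorphism is then supplied by the sign of one Euler characteristic, with no classification. The use of the Euler characteristic of the adjoint sheaf is familiar from the Kloosterman case \cite[Chapter 11]{GKM} \cite{FG}.

The remaining steps, a count of monomials and an application of duality, follow \cite{FW} and \cite{HR}. We include them in full.

\section{Cohomological description of $M_k(f,T)$}

Fix a prime $\ell\neq p$ and an isomorphism $\QQ\cong\mathbb C$. Cohomology is always taken over $\FFq$, and Frobenius elements are geometric. We use the following standard facts, for which see \cite[Chapters 1, 2 and 4]{GKM}. If $W$ is lisse on $\AAA^1$, then $\HH^0_c(\AAA^1,W)=0$, and $\HH^2_c(\AAA^1,W)$ is a Tate twist of the coinvariants of the geometric fundamental group. The trace formula and the Grothendieck--Ogg--Shafarevich formula read
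\begin{gather}
L(\AAA^1,W,T)=\frac{\det(1-\Frob\,T\mid\HH^1_c(\AAA^1,W))}{\det(1-\Frob\,T\mid\HH^2_c(\AAA^1,W))},\label{E:trace}\\
-\chi_c(W):=\dim\HH^1_c(\AAA^1,W)-\dim\HH^2_c(\AAA^1,W)=\Swan_\infty W-\rank W.\label{E:GOS}
\end{gather}
If $W$ is tame at infinity, it is geometrically constant. The Artin--Schreier sheaf $\LL_{\psi(h)}$ has Swan conductor $m$ at a pole of $h$ of order $m$ prime to $p$. A tame base change multiplies Swan conductors by the ramification index.

Let $\pr:\AAA^2\to\AAA^1$ be the projection $(s,w)\mapsto s$. For $\Phi\in\Fq[s,w]$ put $\GG_\Phi:=\R^1\pr_!\LL_{\psi(\Phi)}$. Its stalk at $z\in\FFq$ is $\HH^1_c(\AAA^1,\LL_{\psi(\Phi(z,w))})$. The following property is well known; compare Katz's sheaves of perverse origin \cite{KaS}.

\begin{lem}\label{L:inject}
For every $z\in\FFq$, the specialization map from the stalk of $\GG_\Phi$ at $z$ to the geometric generic stalk is injective.
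\end{lem}

\begin{proof}
An element of the kernel defines a section of $\GG_\Phi$ supported at $z$, so it suffices to show that $\HH^0_c(\AAA^1,\GG_\Phi)=0$. Since $\R^0\pr_!\LL_{\psi(\Phi)}=0$, the Leray spectral sequence identifies this group with $\HH^1_c(\AAA^2,\LL_{\psi(\Phi)})$. That is Poincar\'e dual to $\HH^3(\AAA^2,\LL_{\psi(-\Phi)})$, which is zero because an affine variety has no cohomology above its dimension \cite[XIV, 3.2]{SGA4}.
\end{proof}

By definition $\Aif=\GG_\Phi$ for $\Phi(t,x)=f(x)+tx$. By \eqref{E:GOS} all its stalks have dimension $n$, so the lemma shows that it is lisse. We write $V$ for its geometric generic stalk. By \eqref{E:trace},
\[
\deg M_k(f,T)=-\chi_c(\Sym^k\Aif).
\]
In particular the degree does not change when $\Fq$ is enlarged.

\section{The degree of the $L$-function}\label{S:degree}

In this section we assume \eqref{star}. Then $\Fq$ contains the $2n$-th roots of unity, and $\beta$ is a square in $\Fq$. Put
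\[
t=u^n,\qquad u=s^{-2}.
\]
Let $D\supset I$ be the absolute Galois group and the inertia group of $\Fq((1/t))$, and let $D'\supset I'$ be those of $\Fq((s))$. The quotient $D/D'=I/I'$ is cyclic of order $2n$. Write $\gamma^{\deg}$ for the unramified character that sends Frobenius to $\gamma$.

Truncate $v$ to a Laurent polynomial $y\in\Fq[u,u^{-1}]$ with $y=v+O(u^{-d})$. Then
\[
f(y)+ty=g(u)+O(u^{-1}),\qquad f'(y)+t=O(u^{-2}).
\]
Now substitute
\[
x=y+s^{d-2}w,\qquad \Phi(s,w):=f(x)+tx-g(u).
\]
The coefficients of $\Phi$ as a polynomial in $w$ are Laurent polynomials in $s$. By the two estimates above, those of $w^0$ and $w^1$ vanish at $s=0$. For $2\leq i\leq d$ the coefficient of $w^i$ is
\[
s^{i(d-2)}\frac{f^{(i)}(y)}{i!}=s^{d(i-2)}\left(\binom di c_d\beta^{d-i}+O(s^2)\right).
\]
Hence
\[
\Phi\in\Fq[s,w],\qquad \Phi(0,w)=\binom d2c_d\beta^{d-2}w^2 .
\]

Over $s\neq0$ the substitution is invertible. So, by base change and the projection formula, the generic stalk of $\GG_\Phi$ is $V\otimes\LL_{\psi(-g(u))}$ as a representation of $D'$. The stalk at $s=0$ is a line by \eqref{E:GOS}. Frobenius acts on it by $-\sum_w\psi(\Phi(0,w))$, which equals $\gamma$ because $\beta$ is a square. Specialization is $D'$-equivariant, and it is injective by Lemma \ref{L:inject}. Therefore $V$ contains a vector $e_0\neq0$ on which $D'$ acts through $\LL_{\psi(g(u))}\otimes\gamma^{\deg}$.

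Choose $\sigma\in I$ that generates $I/I'$ and satisfies $\sigma(u)=\zeta u$. Since $p\nmid2n$, we may take $\sigma$ to be a $p$-th power in $I$. On $e_i:=\sigma^ie_0$ the group $D'$ acts through the conjugate character $\LL_{\psi(g(\zeta^iu))}\otimes\gamma^{\deg}$. As $\zeta^d=\zeta$, we have
\begin{equation}\label{E:distinct}
\deg\bigl(g(\zeta^iu)-g(\zeta^ju)\bigr)=d\qquad\text{for }i\not\equiv j\pmod n .
\end{equation}
So the characters of $e_0,\dots,e_{n-1}$ are distinct on $I'$. These vectors therefore form a basis of $V$, and $\sigma e_{n-1}=\varepsilon e_0$ for some scalar $\varepsilon$. The character $(\det V)^p$ is trivial on $I'$, hence tame, hence geometrically trivial. Since $\sigma$ is a $p$-th power, $1=\det\sigma=(-1)^{n-1}\varepsilon$. We have proved:

\begin{prop}\label{P:local}
There is a basis $e_0,\dots,e_{n-1}$ of $V$ such that $D'$ acts on $e_i$ through $\LL_{\psi(g(\zeta^iu))}\otimes\gamma^{\deg}$, and
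\[
\sigma e_i=e_{i+1}\quad(0\leq i<n-1),\qquad \sigma e_{n-1}=(-1)^de_0.
\]
In particular, $I$ acts irreducibly on $V$ through a finite quotient. Moreover, $(\det V)^p$ is geometrically trivial.
\end{prop}

Suppose that $W$ is lisse on $\AAA^1_{\FFq}$ and that its restriction to $I'$ is a sum of characters $\LL_{\psi(h_m(u))}$, where the $h_m$ are polynomials of degree at most $d$. Give all constants degree $0$. The character $\LL_{\psi(h_m(u))}$ has Swan conductor $2\deg h_m$ at $s=0$, and $[I:I']=2n$. So \eqref{E:GOS} becomes
\begin{equation}\label{E:chi}
-\chi_c(W)=\frac1n\sum_m\deg h_m-\rank W .
\end{equation}

This applies to $\Sym^kV$, which has a basis of monomials $e^a=e_0^{a_0}\cdots e_{n-1}^{a_{n-1}}$ with $\sum a_i=k$. The group $D'$ acts on $e^a$ through
\begin{equation}\label{E:monomial}
\LL_{\psi(g_a(u))}\otimes(\gamma^k)^{\deg},\qquad g_a(u):=\sum_ia_i\,g(\zeta^iu)=\sum_{j=0}^db_j\Bigl(\sum_ia_i\zeta^{ij}\Bigr)u^j .
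\end{equation}
For $1\leq j\leq d$ we have $\deg g_a<j$ if and only if $a\in S(k,J_{\geq j})$. For a given $a$ this happens for exactly $d-\deg g_a$ values of $j$. Hence
\[
n\deg M_k(f,T)=\sum_a\bigl(1-(d-\deg g_a)\bigr)=\binom{k+n-1}{n-1}-\sum_{j=1}^d\#S(k,J_{\geq j}),
\]
which proves Theorem \ref{T:degree}.

To pass to generating series, detect each equation defining $S(k,K)$ by the orthogonality of additive characters, and sum the resulting geometric series in $a_0,\dots,a_{n-1}$. For finite $K$ this gives
\[
F(K;T):=\sum_{k\geq0}\#S(k,K)\,T^k=\frac1{q^{\#K}}\sum_{z\in\Fq^K}\ \prod_{i=0}^{n-1}\Bigl(1-\psi\Bigl(\sum_{j\in K}z_j\zeta^{ij}\Bigr)T\Bigr)^{-1}.
\]
For $j\in J$, let $h(j)$ be the distance from $j$ to the next smaller element of $J\cup\{0\}$. The set $J_{\geq j}$ occurs $h(j)$ times among $J_{\geq1},\dots,J_{\geq d}$, and we obtain the form given in \cite{HR}:

\begin{cor}\label{C:series}
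We have
\[
\sum_{k\geq0}\bigl(\deg M_k\bigr)\,T^k=\frac1{n(1-T)^n}-\frac1n\sum_{j\in J}h(j)\,F(J_{\geq j};T).
\]
\end{cor}

\section{Absence of poles}

Let $d\geq3$, and let $G\subset\mathrm{GL}(V)$ be the Zariski closure of the image of the geometric fundamental group. It is unchanged by enlarging $\Fq$, so we continue to assume \eqref{star}. By Proposition \ref{P:local}, $G$ acts irreducibly on $V$ and is therefore reductive, and its Lie algebra $\fg$ lies in $\mathfrak{sl}(V)$.

\begin{lem}\label{L:infinite}
If $G$ is finite, then $p=2d-1$.
\end{lem}

\begin{proof}
Let $\phi\in D'$ be a Frobenius element. The operator $\gamma^{-1}\phi$ on $V$ normalizes $G$, and it has finite order by Proposition \ref{P:local}. Together with $G$ it generates a finite group, which contains $\gamma^{-1}\Frob_t$ for all $t\in\Fq$. Taking traces, we see that every sum $E(t):=\sum_{x\in\Fq}\psi(f(x)+tx)$ with $t\in\Fq$ is divisible by $\sqrt q$ as an algebraic integer.

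Write $q=p^N$. Fix a $p$-adic valuation on $\overline{\mathbb Q}$ with $\ord p=p-1$. Let $\omega$ be the corresponding Teichm\"uller character of $\Fq$, with $\omega(0)=0$ and $0^0=1$. Let $[m]$ be the sum of the base $p$ digits of $m$. Then
\begin{equation}\label{E:Stick}
\psi(x)=\sum_{m=0}^{q-1}\lambda_m\,\omega(x)^m\quad(x\in\Fq),\qquad \ord\lambda_m=[m].
\end{equation}
Indeed, $\lambda_0=1$ and $\lambda_{q-1}=-q/(q-1)$. For the other $m$, $(q-1)\lambda_m$ is the Gauss sum $\sum_{x\neq0}\omega(x)^{-m}\psi(x)$, which has valuation $[m]$ by Stickelberger's theorem \cite[Proposition 6.13]{Wa}. It follows that
\[
E(t)=\sum_{m=0}^{q-1}\lambda_mB_m\,\omega(t)^m,\qquad B_m:=\sum_{x\in\Fq}\omega(x)^m\psi(f(x)).
\]
The Vandermonde determinant of the $q$ numbers $\omega(t)$ has valuation $0$, so
\begin{equation}\label{E:half}
[m]+\ord B_m\geq N(p-1)/2\qquad(0\leq m\leq q-1).
\end{equation}

Write $p-1=ld+r$ with $0\leq r<d$. Then $l\geq1$, and $r\leq d-2$ because $d\nmid p$. Put $\nu=(q-1)/(p-1)$, so that $[r\nu]=Nr$. We claim that $\ord B_{r\nu}=Nl$. Applying \eqref{E:Stick} to each $\psi(c_ix^i)$ gives
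\[
B_{r\nu}=\psi(c_0)\sum_{0\leq m_1,\dots,m_d<q}\ \prod_{i=1}^d\lambda_{m_i}\omega(c_i)^{m_i}\sum_{x\in\Fq}\omega(x)^M,\qquad M:=r\nu+\sum_i i\,m_i.
\]
A term with $M=0$ has valuation $\ord q>Nl$. If $M>0$, the inner sum is $q-1$ when $q-1$ divides $M$, and $0$ otherwise. A positive multiple of $q-1$ has digit sum at least $N(p-1)$: repeatedly adding up its base $q$ digits leads to $q-1$ and never increases $[\,\cdot\,]$. So in every nonzero term with $M>0$,
\[
N(p-1)\leq[M]\leq Nr+\sum_i i\,[m_i]\leq Nr+d\sum_i[m_i],
\]
and the valuation $\sum_i[m_i]$ of that term is at least $Nl$. Equality requires that $m_i=0$ for $i<d$, and that no carry occurs in the sum $M=r\nu+m_d+\dots+m_d$. Then $M<q$, so $M=q-1$ and $m_d=l\nu$. This one term does have valuation $Nl$, which proves the claim.

Now \eqref{E:half} with $m=r\nu$ says that $2(r+l)\geq ld+r$, that is, $r\geq l(d-2)$. Hence $l=1$ and $r=d-2$.
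\end{proof}

For the next lemma we need two classical facts about complex Lie algebras.
\begin{itemize}
\item[(a)] A finite abelian group of automorphisms of a reductive Lie algebra stabilizes a Cartan subalgebra \cite[Theorem 7.6]{BM}.
\item[(b)] If $\fs$ is simple and $\height\theta$ is the height of its highest root $\theta$, then $\dim\fs=(\height\theta+2)\rank\fs$. Indeed, the Coxeter number equals both $\height\theta+1$ and the number of roots divided by the rank \cite[V, \S6.2 and VI, \S1.11]{Bo}.
\end{itemize}

\begin{lem}\label{L:rankone}
If $G$ is infinite, then $\fg$ contains an endomorphism of $V$ of rank one.
\end{lem}

\begin{proof}
Let $\Gamma\subset G$ be the image of $I'$, a finite abelian $p$-group. Regard $\fg\subset\mathrm{End}(V)$ as a lisse sheaf on $\AAA^1_{\FFq}$. It contains no nonzero scalar, so by Schur's lemma it has no $G$-invariants. As $G$ is reductive it has no coinvariants either, and $\HH^2_c(\AAA^1,\fg)=0$. By \eqref{E:distinct}, every nontrivial character of $I'$ in $\mathrm{End}(V)$ is given by a polynomial of degree $d$. So \eqref{E:chi} yields
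\[
0\leq\dim\HH^1_c(\AAA^1,\fg)=\frac dn\bigl(\dim\fg-\dim\fg^\Gamma\bigr)-\dim\fg=\frac{\dim\fg-d\dim\fg^\Gamma}{n}.
\]

By (a), $\Gamma$ stabilizes a Cartan subalgebra $\fh$ of $\fg$. It permutes the weights of $\fh$ on $V$. There are at most $n<p$ of them, so it fixes each one. The weights span $\fh^*$, and thus $\fh\subset\fg^\Gamma$. We conclude that $\dim\fg\geq d\rank\fg$. Since $\fg\neq0$ is the sum of its centre and its simple ideals, some simple ideal $\fs$ satisfies $\dim\fs\geq d\rank\fs$. By (b), its highest root has $\height\theta\geq n-1$.

Let $U\subset V$ be a nontrivial irreducible $\fs$-module. Write $U=U_0\oplus\dots\oplus U_m$ with $U_m\neq0$, where $U_i$ is the sum of the weight spaces lying $i$ simple roots below the highest weight. No $U_i$ is zero, because the simple lowering operators generate $U$ from $U_0$. A root vector $X$ for $\theta$ acts nontrivially on $U$, as $\fs$ is simple, and it lowers the index by $\height\theta$. Therefore
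\[
n-1\leq\height\theta\leq m\leq\dim U-1\leq n-1 .
\]
So $U=V$, each $U_i$ is a line, and the image of $X$ is $U_0$.
\end{proof}

Suppose that $G$ is infinite, and write this endomorphism as $X=e\otimes\xi$ with $e\in V$ and $\xi\in V^*$. View $\Sym^kV$ as the space of forms of degree $k$ on $V^*$. Then $X$ acts by $R\mapsto e\,\partial_\xi R$, so a $G$-invariant form $R$ satisfies $\partial_\xi R=0$. The subspace $\{\eta\in V^*:\partial_\eta R=0\}$ is thus nonzero and $G$-stable. By irreducibility it is all of $V^*$, and $R$ is constant. Since $G$ is reductive, we obtain:

\begin{prop}\label{P:poly}
Let $k\geq1$ and $d\geq 3$, and suppose that $G$ is infinite, as it is when $p\neq2d-1$. Then $\Sym^kV$ has no nonzero $G$-invariants or coinvariants. In particular, $M_k(f,T)$ is the polynomial $\det(1-\Frob\,T\mid\HH^1_c(\AAA^1,\Sym^k\Aif))$.
\end{prop}

\section{The trivial factor and the functional equation}\label{S:trivial}

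Let $W=\Sym^k\Aif$, let $\iota:\AAA^1\to\PP^1$ be the inclusion, and define
\[
Q_k(f,T):=\det\bigl(1-\Frob\,T\mid W^I\bigr),\qquad P_k(f,T):=\det\bigl(1-\Frob\,T\mid\HH^1(\PP^1,\iota_*W)\bigr).
\]

Assume \eqref{star} for the moment. By \eqref{E:monomial}, the monomials $e^a$ with $a\in S(k,J)$ form a basis of $W^{I'}$. For these $g_a=kb_0$, so a Frobenius element of $D'$ acts on $W^{I'}$ by the scalar $\psi(kb_0)\gamma^k$. The subspace $W^I$ consists of the vectors of $W^{I'}$ fixed by $\sigma$, and $\sigma$ shifts the monomials cyclically up to sign. If the orbit of $a$ has length $r$, then any $r$ consecutive entries of $a$ add up to $rk/n$, and Proposition \ref{P:local} gives
\[
\sigma^re^a=(-1)^{d(a_{n-r}+\dots+a_{n-1})}e^a=(-1)^{d\cdot rk/n}e^a .
\]
The orbit contributes one dimension to $W^I$ if this sign is $+1$, and none otherwise. Since \eqref{star} always holds over a finite extension of $\Fq$, we have shown:

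\begin{prop}\label{P:Q}
Under \eqref{star}, $Q_k(f,T)=(1-\psi(kb_0)\gamma^kT)^{\mu_k}$. Over any $\Fq$, each reciprocal root of $Q_k(f,T)$ is $q^{k/2}$ times a root of unity.
\end{prop}

For $d$ even, $\mu_k$ counts all orbits. For $d$ odd it counts those with $rk/n$ even, and there are none when $k$ is odd because $rk/n$ divides $k$. These are the three cases of \cite[Corollary 4.3]{HR}.

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:poly} we have $\HH^0(\PP^1,\iota_*W)=0$. The inclusion $\iota_!W\subset\iota_*W$ therefore gives an exact sequence
\[
0\to W^I\to\HH^1_c(\AAA^1,W)\to\HH^1(\PP^1,\iota_*W)\to0,
\]
and $M_k=Q_kP_k$. In view of Proposition \ref{P:Q}, only the functional equation remains.

We use Poincar\'e duality in the following form \cite[Dualit\'e]{SGA45}: for $\mathcal F$ lisse on $\AAA^1$, the cup product
\[
\HH^1(\PP^1,\iota_*\mathcal F)\times\HH^1(\PP^1,\iota_*\mathcal F^\vee)\to\QQ(-1)
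\]
is a perfect pairing. Denote by a tilde the objects formed with $\bar\psi$ in place of $\psi$. For $\mathcal F=\LL_{\psi(f(x)+tx)}$ we have $\iota_!\mathcal F=\iota_*\mathcal F$, so the cup product $\Aif\otimes\widetilde{\mathrm{Ai}}_f\to\QQ(-1)$ is perfect on each stalk. Hence $\widetilde W\cong W^\vee(-k)$. As $I$ acts through a finite quotient, also $\widetilde W^I\cong(W^I)^\vee(-k)$, and Proposition \ref{P:Q} gives $\widetilde Q_k=\overline{Q_k}$. The Euler product shows that $\widetilde M_k=\overline{M_k}$. Therefore $\widetilde P_k=\overline{P_k}$.

Write $P_k=\prod_{i=1}^\delta(1-\alpha_iT)$. Duality for $\mathcal F=W$ now gives $\overline{P_k}=\prod_i(1-q^{k+1}T/\alpha_i)$. This is the functional equation, with $c=\prod_i(-\alpha_i)$. Comparing leading coefficients gives $\bar c=q^{\delta(k+1)}/c$.
\end{proof}

\section{Special cases}\label{S:examples}

For $f=x^d$ we have $v=\beta u$ and $g(u)=n\beta u^d/d$, so $J=\{d\}$. Let $N_{d-1,k}$ be the number of $a\in\Z_{\geq0}^n$ with $\sum a_i=k$ and $\sum a_i\zeta^i=0$. Each of the $d$ sets in Theorem \ref{T:degree} has $N_{d-1,k}$ elements, and therefore
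\[
\deg M_k(x^d,T)=\frac1{d-1}\left[\binom{k+d-2}{d-2}-d\,N_{d-1,k}\right].
\]

For $f=x^3$ the substitution of Section \ref{S:degree} is $x=\beta s^{-2}+sw$ with $3\beta^2=-1$, and the computation there reduces to the identity
\[
x^3+s^{-4}x=\tfrac23\beta s^{-6}+3\beta w^2+s^3w^3 .
\]
When $p=5=2d-1$ this family has finite monodromy \cite{KaG2}, and $M_k(x^3,T)$ has a pole for infinitely many $k$, as noted in \cite{HR}. So the exception $p=2d-1$ in Theorem \ref{T:main} cannot be removed.

Finally, let $d=2$. Completing the square shows that $\Aif$ is geometrically isomorphic to $\LL_{\psi(-(t+c_1)^2/(4c_2))}$. If $p\nmid k$, then $\Sym^k\Aif$ has no invariants or coinvariants, and Section \ref{S:trivial} gives all the conclusions of Theorem \ref{T:main}. If $p\mid k$, then $\Sym^k\Aif$ is geometrically constant and $M_k(f,T)$ has degree $-1$. The same happens for $k=0$ and any $d$.

\end{document}
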